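\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\sys}{\mathcal{S}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\Lam}{\operatorname{Lam}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\wt}{\operatorname{wt}}

\title{The number of realizations of a triangle-spanned graph in space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Capco, Gallet, Grasegger, Koutschan, Lubbes and Schicho found a combinatorial
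recursion for the number of complex realizations of a Laman graph in the plane.
We extend it to three-dimensional space, for all minimally rigid graphs whose
cycle space is spanned by triangles. One vertex may lie at infinity. The known
formulas for the plane and for the sphere are the special cases in which the
graph is a cone.
\end{abstract}
\maketitle

\section*{Introduction}

Fix a graph and a length for each of its edges. A realization places the
vertices so that all edges have the given lengths. For instance, six lengths
determine a tetrahedron up to congruence. Hence, up to rotations and
translations, the complete graph on four vertices has two realizations in
space, which are mirror images of each other. If complex coordinates are
allowed, the number of realizations is the same for all generic lengths. This
leads to the following question:
\begin{quote}
\emph{Can the number of complex realizations of a minimally rigid graph in
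space be found combinatorially, without solving the distance equations?}
\end{quote}

\subsection*{Historical notes}
The minimally rigid graphs in the plane, called Laman graphs, were
characterized by Pollaczek-Geiringer~\cite{PG} and Laman~\cite{Laman} through a
count of edges. In space, Maxwell's count says that a minimally rigid graph on
$n\geq3$ vertices has $3n-6$ edges, and that any $n'\geq 3$ of its vertices span
at most $3n'-6$ edges. This is not sufficient for rigidity. A good
characterization has been announced only very recently~\cite{Graver}.

\subsection*{State of the art}
Capco, Gallet, Grasegger, Koutschan, Lubbes and
Schicho~\cite[Theorem~4.7]{CGG} proved a recursive formula for the number of
realizations of a Laman graph in the plane, its \emph{Laman number}. Gallet,
Grasegger and Schicho~\cite{GGS} found a different recursion for the
two-dimensional sphere. The plane count has since been expressed through
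Bergman fans~\cite{Tropical}, and extended to pairs of matroids~\cite{Flip} and
to rigid graphs that are not minimally rigid~\cite{DGSTW}. For frameworks in
space there are upper bounds in terms of orientations~\cite{BES}, as well as
lower bounds and divisibility results~\cite{DNS}. Dewar, Nixon and
Smith~\cite{DNS} point out that no combinatorial algorithm for the exact number
is known in dimension three or higher.

\subsection*{Our contribution}
Call a graph \emph{triangle-spanned} if its triangles span its cycle space. Our
main result (Theorem~\ref{thm:main}) gives a recursive combinatorial formula for
the number of realizations in space of every minimally rigid triangle-spanned
graph. The graph need not be planar, and an edge may lie in any number of
triangles. We also allow one vertex to lie at infinity, which amounts to
prescribing the heights of its neighbours. The cone over any Laman graph is
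triangle-spanned. If its apex is at infinity we recover the formula
of~\cite{CGG}, and otherwise that of~\cite{GGS}. We deduce that Maxwell's count
decides minimal rigidity for triangle-spanned graphs, and that the minimally
rigid ones have as many realizations on the three-dimensional sphere as in
space.

We do not answer the question above for all graphs. For example, $K_{4,6}$ is
minimally rigid in space but has no triangles, and our formula does not apply
to it.

Following~\cite{GGS}, we encode a direction in space by two points of a
projective line. The distance equations then become a system on the moduli
space of stable rational curves. For \emph{general} coefficients, its solutions
are counted by a deletion--contraction formula. In the plane and on the sphere
the coefficients are general. In space they are not: $6n-15$ cross-ratios depend
on only $3n-6$ lengths, so solutions could escape to the boundary. The main
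work is to show that none do. Here we build on two ideas from the theory of
flexible polyhedra. These are the zero-sum cycles of Gallet, Grasegger,
Legersk\'y and Schicho~\cite{GGLS}, and the observation of Anan'in and
Korshunov~\cite{AK} that the boundary motions of an oriented triangulated
surface are isotropic for the symplectic form of Kapovich and
Millson~\cite{KM}.

\subsection*{Structure of the paper}
Section~\ref{sec:graphs} states the problem and attaches two roots to each edge
of a realization. Section~\ref{sec:systems} introduces the systems of equations
and proves the recursion for general coefficients. Section~\ref{sec:roots}
bounds the number of coincidences among the roots of a possibly flexible
framework. Section~\ref{sec:formula} uses this bound to prove the main theorem.
Section~\ref{sec:consequences} contains an example and the two consequences.

\section{Triangle-spanned graphs}\label{sec:graphs}

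Graphs are finite and simple, while multigraphs may have loops and parallel
edges. An \emph{arc} is an oriented edge, and $\bar\alpha$ is the arc opposite
to~$\alpha$. A \emph{tension} is a family $(p_\alpha)$ of numbers or vectors,
indexed by the arcs, such that $p_{\bar\alpha}=-p_\alpha$ and the sum around
every cycle is zero. Equivalently, $p_{(u,v)}=\pi(v)-\pi(u)$ for some
\emph{potential}~$\pi$ on the vertices. The cycle space of~$G$ is taken
over~$\Q$, and its dimension is denoted by~$b(G)$.

\begin{definition}
A graph $G=(V,E)$ is \emph{triangle-spanned} if it has a \emph{triangle basis},
that is, a set~$T$ of triangles whose boundaries form a basis of the cycle
space. It is \emph{admissible} if moreover it is $2$-connected and
$|E|=3|V|-6$.
\end{definition}

Every minimally rigid triangle-spanned graph on at least three vertices is
admissible. For an admissible graph we have $|T|=|E|-|V|+1$, and therefore
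\begin{equation}\label{eq:count}
 3|T|+3=2|E|.
\end{equation}

On $\C^3$ we use coordinates $(x,y,z)$ in which the standard bilinear form
satisfies $\langle p,p\rangle=xy+z^2$. The $z$-axis is \emph{vertical}. A graph
may have one distinguished vertex~$o$, said to be \emph{at infinity}. The edges
and arcs at~$o$ are \emph{height} edges and arcs. All others are
\emph{ordinary}.

\begin{definition}
A \emph{labeling} is a map $\ell\colon E\to\C^*$. It is \emph{generic} if its
values are algebraically independent over~$\Q$. A \emph{family of edge vectors}
for~$\ell$ consists of vectors $p_\alpha=(x_\alpha,y_\alpha,z_\alpha)$ with
$p_{\bar\alpha}=-p_\alpha$ and
\[
 x_\alpha y_\alpha+z_\alpha^2=\ell_\alpha^2 \quad\text{for ordinary arcs }\alpha,
 \qquad z_{(o,v)}=\ell_{ov}\quad\text{for height edges } ov .
\]
It is a \emph{realization} if it is a tension.
\end{definition}

Thus a realization gives positions to the vertices, up to translations of the
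connected components. If there is a vertex at infinity, we may take $\pi(o)=0$,
and then its neighbours have prescribed heights.

\begin{definition}
If there is no vertex at infinity, the \emph{group of motions} is
$\mathrm{SO}_3(\C)$. Otherwise it is generated by the rotations about the
vertical axis and by the horizontal translations, which add a common vector
$(x,y,0)$ to all the $p_{(o,v)}$. For an admissible graph~$G$, let $N(G)$ be the
number of realizations for a generic labeling, up to motions.
\end{definition}

As in~\cite{CGG}, reflections are not factored out. For a minimally rigid graph
with at least four vertices, none at infinity, $N(G)$ is twice the number
$c_3(G)$ of~\cite{DNS}.

\begin{example}\label{ex:cone}
Let $L$ be a Laman graph, and let $G$ be obtained by joining a new vertex~$o$ to
all vertices of~$L$. The triangles at~$o$ form a triangle basis, and $G$ is
admissible. If $o$ is at infinity, the equations read
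\[
 x_{(u,v)}\,y_{(u,v)}=\ell_{uv}^2-(\ell_{ov}-\ell_{ou})^2
 \qquad\text{for all edges $uv$ of }L,
\]
so $N(G)$ is the Laman number of~$L$. If $o$ is not at infinity, the unit
vectors $p_{(o,v)}/\ell_{ov}$ have generic prescribed scalar products along the
edges of~$L$. Then $N(G)$ is the number of realizations of~$L$ on the sphere.
\end{example}

We identify $(x,y,z)$ with the vector field
$\frac12(ya^2+2za-x)\,\partial_a$ on the projective line~$\p^1$ with
coordinate~$a$. The action of $\mathrm{PGL}_2(\C)$ on vector fields gives the
usual isomorphism with $\mathrm{SO}_3(\C)$. The rotations about the vertical
axis are the maps that fix $0$ and~$\infty$. If $xy+z^2=\ell^2\neq0$, the field
has two distinct zeros. Its derivatives there, in any local coordinate, are
$\ell$ and~$-\ell$.

\begin{definition}
In a family of edge vectors, the \emph{root} of an ordinary arc~$\alpha$ is the
zero of~$p_\alpha$ with derivative~$\ell_\alpha$, namely
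\begin{equation}\label{eq:root}
 a_\alpha=\frac{x_\alpha}{\ell_\alpha+z_\alpha}
 =\frac{\ell_\alpha-z_\alpha}{y_\alpha}\in\p^1 .
\end{equation}
(At least one of the two fractions is defined.) The \emph{base point}
$d_\alpha$ of an arc is $a_\alpha$ if $\alpha$ is ordinary, $0$ if
$\alpha=(o,v)$, and $\infty$ if $\alpha=(v,o)$. An edge \emph{meets} the base
points of its two arcs.
\end{definition}

Given $\ell_\alpha$, any two distinct points of~$\p^1$ occur as
$(a_\alpha,a_{\bar\alpha})$ for exactly one vector~$p_\alpha$. The next lemma
is a form of the zero-sum argument of~\cite{GGLS}.

\begin{lemma}\label{lem:zerosum}
In a family of edge vectors for a generic labeling, the vectors of the edges
that meet a given point $a\in\p^1$ are linearly independent over~$\Q$.
\end{lemma}
\begin{proof}
Consider the linear form $ya+z$ if $a\neq\infty$, and the form $z$ if
$a=\infty$. It takes the value $\pm\ell_e$ on the vector of each edge~$e$ that
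meets~$a$.
\end{proof}

\begin{remark}\label{rem:zerosum}
In a realization for a generic labeling, the edges that meet a given point
therefore form a forest. Taking the point~$0$, we see that every cycle contains
an ordinary edge that is not vertical. Moreover, a triangle of ordinary edges
has six distinct roots, because a point met by two of its edges is also met by
the third.
\end{remark}

\section{Systems and their equations}\label{sec:systems}

In this section we define the objects on which the recursion runs. They
generalize the bigraphs of~\cite{CGG}. Let $X$ be a finite set of at least
three \emph{marks}, and let $M_X$ be the space of injective maps
$a\colon X\to\p^1$ modulo $\mathrm{PGL}_2(\C)$.

\begin{definition}
A \emph{condition} on~$X$ is a tuple $(r,s,H,\iota)$, where $r\neq s$ are
marks, $H$ is a multigraph with oriented edges, and $\iota$ assigns to each edge
of~$H$ a mark different from $r$ and~$s$. Given \emph{coefficients}
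$\kappa_e\in\C^*$, a point of~$M_X$ \emph{satisfies} the condition if, in a
coordinate with $a_r=0$ and $a_s=\infty$, the numbers $\kappa_e a_{\iota(e)}$
form a tension of~$H$.

A \emph{system}~$\sys$ consists of $X$ and a finite list of conditions, whose
edge sets are regarded as disjoint. Its \emph{rank} $b(\sys)$ is the sum of the
numbers~$b(H)$. It is \emph{balanced} if $b(\sys)=|X|-3$.
\end{definition}

We write $\Theta_k$ for the multigraph with $k$ parallel, equally oriented edges
between two vertices. A condition with $H=\Theta_k$ and $\iota$ injective
prescribes $k+2$ points up to $\mathrm{PGL}_2(\C)$. For $k=2$ it prescribes a
cross-ratio.

We recall some facts about the moduli space $\Mbar_X$ of stable rational
curves, see~\cite{Keel}. It is a smooth projective compactification of~$M_X$,
of dimension $|X|-3$, and cross-ratios extend to morphisms $\Mbar_X\to\p^1$. A
stable curve~$\Gamma$ is a tree of projective lines. On each component~$D$, the
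set $X_D$ of marks and nodes has at least three elements. The stratum
of~$\Gamma$ is $\prod_D M_{X_D}$, and
\begin{equation}\label{eq:nodes}
 \sum_D\bigl(|X_D|-3\bigr)=|X|-3-\#\{\text{nodes of }\Gamma\}.
\end{equation}
The \emph{position} of a mark on~$D$ is the mark itself if it lies on~$D$, and
otherwise the node of~$D$ that leads to it. Two marks have different positions
on~$D$ exactly when the chain of components joining them contains~$D$.

\begin{definition}
The system~$\sys$ \emph{induces} a system $\sys_D$ on~$X_D$, as follows. Keep
the conditions $(r,s,H,\iota)$ for which $r$ and~$s$ have different positions
on~$D$. In each of them, contract the edges whose mark has the position of~$r$,
and delete those whose mark has the position of~$s$. Then replace all marks by
their positions. The remaining edges keep their coefficients.

In particular, a partition $X=X_1\sqcup X_2$ with $|X_1|,|X_2|\geq2$ describes
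curves with one node~$*$, and gives induced systems on $X_1\cup\{*\}$ and on
$X_2\cup\{*\}$.
\end{definition}

Fix $\Gamma$ and a condition, and let $D_1,\dots,D_m$ be the chain from $r$
to~$s$. The \emph{level} of an edge~$e$ is the unique~$i$ such that $r$, $s$
and~$\iota(e)$ have three different positions on~$D_i$. The multigraph induced
on~$D_i$ is $H_{\leq i}/H_{<i}$, where the subscripts refer to levels and all
vertices are retained. Since $b(H_{\leq i})=b(H_{<i})+b(H_{\leq i}/H_{<i})$, we
get
\begin{equation}\label{eq:ranks}
 \sum_D b(\sys_D)=b(\sys).
\end{equation}

We now extend the equations to~$\Mbar_X$. For edges $e,f$ of~$H$, let $[f:e]$
be the cross-ratio $a_{\iota(f)}/a_{\iota(e)}$, where $a_r=0$ and $a_s=\infty$.
It is regular at~$\Gamma$ exactly when the level of~$f$ is at most that of~$e$.
If both levels equal~$i$, it is a unit, and on the stratum it restricts to the
corresponding ratio on~$D_i$. If the level of~$f$ is smaller, it vanishes on the
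stratum, and it is a local equation of the stratum when $\Gamma$ has only one
node. For a cycle~$C$ of~$H$ and an edge $e\in C$ of maximal level, put
\[
 g_C=\sum_{f\in C}\pm\kappa_f\,[f:e],
\]
with signs given by the orientations. This function is regular near~$\Gamma$,
and another choice of~$e$ changes it by a unit. Hence the functions~$g_C$, for
all cycles of all conditions, define a closed subscheme $Z(\sys,\kappa)$
of~$\Mbar_X$.

\begin{lemma}\label{lem:transversal}
The intersection of $Z(\sys,\kappa)$ with a stratum is defined by the induced
systems. For general~$\kappa$, the scheme $Z(\sys,\kappa)$ is empty or smooth of
codimension~$b(\sys)$, and it is transversal to every stratum.
\end{lemma}
\begin{proof}
We use spanning forests adapted to the levels, as in~\cite[Section~3]{CGG}.
Given~$\Gamma$, build a spanning forest of each~$H$ greedily, in order of
increasing level. Every edge~$e$ outside the forest has maximal level in its
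fundamental cycle. Let $g_e$ be the corresponding function. A cycle~$C$ is a
signed sum of the fundamental cycles of its edges outside the forest, so $g_C$
is a combination of the~$g_e$ with regular coefficients. Thus the $b(\sys)$
functions~$g_e$ define $Z(\sys,\kappa)$ near~$\Gamma$. On the stratum they
become the equations of the fundamental cycles of the multigraphs
$H_{\leq i}/H_{<i}$. This proves the first claim.

Let $K$ be the torus of coefficients, and let $\mathcal Z\subseteq\Mbar_X\times
K$ be the family of all $Z(\sys,\kappa)$. Each $g_e$ is $\pm\kappa_e$ plus terms
that involve only coefficients of forest edges. So $\mathcal Z$ is smooth of
codimension~$b(\sys)$, and the same holds for $\mathcal Z\cap(Y\times K)$ in
$Y\times K$, for each stratum~$Y$. The second claim follows from generic
smoothness of the projections to~$K$.
\end{proof}

\begin{definition}
If $\sys$ is balanced, then for general~$\kappa$ the scheme $Z(\sys,\kappa)$ is
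a finite reduced subset of~$M_X$. Its cardinality is the \emph{degree}
$\deg\sys$. If $\sys$ is not balanced, we put $\deg\sys=0$.
\end{definition}

\begin{lemma}\label{lem:special}
Let $\sys$ be balanced. Suppose that, for some particular~$\kappa$, the scheme
$Z(\sys,\kappa)$ is finite, reduced and contained in~$M_X$. Then it has
$\deg\sys$ points, and all of this also holds for coefficients close
to~$\kappa$.
\end{lemma}
\begin{proof}
The map $\mathcal Z\to K$ is proper, and $\mathcal Z$ is smooth of the same
dimension as~$K$. By hypothesis the map is \'etale at each point over~$\kappa$.
So it is a finite covering, possibly empty, over a neighbourhood of~$\kappa$.
\end{proof}

If some multigraph of~$\sys$ has a loop, then $\deg\sys=0$. If $\sys$ is
balanced and none of its multigraphs has a cycle, then $|X|=3$ and
$\deg\sys=1$. The next result reduces every other system to systems with fewer
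edges.

\begin{proposition}\label{prop:recursion}
Let $\sys$ be a balanced system without loops, let $(r,s,H,\iota)$ be one of
its conditions, and let $\bar e$ be an edge on a cycle of~$H$. Let $\sys/\bar e$
and $\sys\setminus\bar e$ be obtained by contracting and by deleting~$\bar e$.
Then
\begin{equation}\label{eq:recursion}
 \deg\sys=\deg(\sys/\bar e)+\sum_{(X_1,X_2)}\deg\sys_1\cdot\deg\sys_2 .
\end{equation}
Here $\sys_1$ and $\sys_2$ are the systems induced by $\sys\setminus\bar e$, and
the sum runs over the partitions $X=X_1\sqcup X_2$ such that
\begin{itemize}
 \item $r\in X_1$ and $s,\iota(\bar e)\in X_2$;
 \item the ends of~$\bar e$ are joined in~$H$ by a path whose edges all have
 their marks in~$X_1$.
\end{itemize}
\end{proposition}
\begin{proof}
Take general coefficients. By Lemma~\ref{lem:transversal},
$Z=Z(\sys\setminus\bar e,\kappa)$ is a smooth projective curve, possibly empty
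or disconnected. It meets the boundary transversally, and only in curves with
one node. The stratum of a partition contains $\deg\sys_1\cdot\deg\sys_2$ points
of~$Z$. This is also true if the induced systems are not balanced, since
by~\eqref{eq:ranks} one of them is then overdetermined.

Let $P$ be a path in $H\setminus\bar e$ from the tail of~$\bar e$ to its head,
and put
\[
 \psi=\sum_{f\in P}\pm\kappa_f\,[f:\bar e].
\]
As a rational function on~$Z$, this does not depend on~$P$. Inside $Z\cap M_X$,
the equation $\psi=\kappa_{\bar e}$ defines $Z(\sys,\kappa)$, and $\psi=0$
defines $Z(\sys/\bar e,\kappa)$. The system $\sys/\bar e$ is balanced, so $\psi$
has exactly $\deg(\sys/\bar e)$ zeros in~$M_X$, all simple. In particular it
vanishes identically on no component of~$Z$. Hence $\deg\sys$ is the total
number of zeros of~$\psi$ on~$Z$, counted with multiplicity.

Let $\Gamma\in Z$ be a boundary point. Choose $P$ in a greedy forest of
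$H\setminus\bar e$, and let $e$ be an edge of~$P$ of maximal level. Every path
in $H\setminus\bar e$ between the ends of~$\bar e$ has an edge of at least this
level. Write $\psi=g\cdot[e:\bar e]$, where $g=\sum_{f\in P}\pm\kappa_f[f:e]$ is
regular at~$\Gamma$. A cycle of $H/\bar e$ is either a cycle of
$H\setminus\bar e$ or a path between the ends of~$\bar e$. So its equation is a
combination, with regular coefficients, of $g$ and the equations of~$Z$. Since
$Z(\sys/\bar e,\kappa)$ has no boundary points, we have $g(\Gamma)\neq0$.
Therefore $\psi$ vanishes at~$\Gamma$ exactly when $e$ has smaller level
than~$\bar e$, and by transversality the zero is then simple. This happens
precisely for the partitions in the statement.
\end{proof}

\begin{remark}\label{rem:delete}
If $|X|\geq4$ and some mark occurs in no equation, then $\deg\sys=0$. Suppose
instead that a mark~$m$ occurs exactly once, as the mark of an edge~$\bar e$ as
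in Proposition~\ref{prop:recursion}. Then only the term with $X_2=\{s,m\}$
survives in~\eqref{eq:recursion}. So deleting both $m$ and~$\bar e$ does not
change the degree.
\end{remark}

\begin{remark}\label{rem:bigraph}
Let $B=(G,H)$ be a pseudo-Laman bigraph with biedges~$\mathcal E$, in the
notation of~\cite{CGG}. Its Laman number is the degree of the system on
$\mathcal E\cup\{0,\infty\}$ with conditions $(0,\infty,G,\mathrm{id})$ and
$(\infty,0,H,\mathrm{id})$. Indeed, the solutions are pairs of tensions with
prescribed general products, up to scaling. Take a biedge~$\bar e$ that lies on
a cycle in both graphs. Apply~\eqref{eq:recursion} to the first condition, and
then remove the mark~$\bar e$ by Remark~\ref{rem:delete}. The first term becomes
$\Lam({}^{\{\bar e\}}\!B)$, and the term with $X_2=\{\infty,\bar e\}$ becomes
$\Lam(B^{\{\bar e\}})$. The other nonzero terms are
$\Lam({}^{\mathcal M}\!B)\cdot\Lam(B^{\mathcal N})$, where
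$\mathcal M=(X_1\cap\mathcal E)\cup\{\bar e\}$ and
$\mathcal N=X_2\cap\mathcal E$. This is the formula
of~\cite[Theorem~4.7]{CGG}. If instead all multigraphs are~$\Theta_2$, the first
term vanishes, and~\eqref{eq:recursion} is the cross-ratio recursion
of~\cite{GGS}.
\end{remark}

\section{Roots and flexes}\label{sec:roots}

In this section $H=(V,E)$ is a triangle-spanned graph, possibly with a vertex at
infinity. It need not be connected or rigid. We show that, for generic labels,
each coincidence among the roots of a realization uses up one degree of
freedom.

Let $W$ be the space of tensions of~$H$ with values in~$\C^3$. It has dimension
$3(|E|-b(H))$.

\begin{definition}
A \emph{flex} of $q\in W$ is a tension $u\in W$ such that
$\langle q_\alpha,u_\alpha\rangle=0$ for ordinary arcs, and $u_\alpha$ is
horizontal for height arcs. The flexes form a vector space~$F(q)$. We call $q$
\emph{regular} if these $|E|$ linear equations are independent, that is, if
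$\dim F(q)=2|E|-3b(H)$. The flexes that come from the group of motions are
\emph{trivial}.
\end{definition}

We use generic smoothness in the following form.
\begin{itemize}
\item[(GS)] Let $f\colon Y\to\C^m$ be a morphism defined over~$\Q$, and let $y$
be a smooth point of the scheme~$Y$. If the coordinates of $f(y)$ are
algebraically independent over~$\Q$, then the differential of~$f$ at~$y$ is
surjective.
\end{itemize}
In particular, every realization for a generic labeling is regular.

\begin{lemma}\label{lem:flex}
Let $q\in W$ be regular, and let $B$ be a $2$-connected subgraph of~$H$ with
$n_B\geq3$ vertices. Then the space $F(q)|_B$ of restrictions of flexes to the
arcs of~$B$ has dimension at most~$n_B$. If $B$ has only ordinary edges, the
same bound holds for the span of $F(q)|_B$ and the infinitesimal rotations
$(w\times q_\alpha)_\alpha$, $w\in\C^3$.
\end{lemma}
\begin{proof}
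Suppose first that there is no vertex at infinity, so that all infinitesimal
rotations are flexes. The spaces $F(q)$ form a vector bundle over the open set
of regular tensions, and the rank of the restriction map is lower
semicontinuous. We may therefore take $q$ general in~$W$. Then
$\langle q_\alpha,q_\alpha\rangle\neq0$ for all arcs, no triangle is collinear,
and the sum of~$q$ along a path with distinct ends is nonzero.

On the plane $q_\alpha^\perp$ consider the symplectic form
$\omega_\alpha(\xi,\eta)=\langle q_\alpha\times\xi,\eta\rangle/\langle
q_\alpha,q_\alpha\rangle$. It satisfies
\begin{equation}\label{eq:omega}
 \omega_\alpha(w\times q_\alpha,\eta)=\langle w,\eta\rangle
 \qquad\text{for } w\in\C^3,\ \eta\in q_\alpha^\perp .
\end{equation}
For two flexes $u,u'$, the numbers $\omega_\alpha(u_\alpha,u'_\alpha)$ change
sign when $\alpha$ is reversed. On a triangle, $u$ agrees with an infinitesimal
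rotation. So by~\eqref{eq:omega} these numbers sum to zero around every
triangle. As $H$ is triangle-spanned, they sum to zero around every cycle.

Now take an open ear decomposition of~$B$. If the initial cycle has $m$ edges,
the flexes restrict to an isotropic subspace of the $2m$-dimensional symplectic
space $\bigoplus q_\alpha^\perp$. This subspace has dimension at most~$m$.

Next, let $P$ be an ear with $k$ inner vertices, attached to the part~$B'$
already built. Let $I$ be the space of restrictions to~$P$ of the flexes that
vanish on~$B'$. It suffices to show $\dim I\leq k$. Closing $P$ by a path
in~$B'$, we see that $I$ is isotropic in $\bigoplus_{\alpha\in
P}q_\alpha^\perp$, which has dimension $2k+2$. We also see that
$\sum_{\alpha\in P}u_\alpha=0$ for $u\in I$. By~\eqref{eq:omega}, $I$ is then
orthogonal to all infinitesimal rotations of~$P$. The rotations given by $w$
and~$w'$ pair to $\langle w,w'\times\sum_{\alpha\in P}q_\alpha\rangle$, which is
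nonzero for suitable $w,w'$. So $I$ lies in the orthogonal complement of a
symplectic plane, and $\dim I\leq k$.

Finally, suppose that $o$ is at infinity. For $\varepsilon\neq0$, add
$(0,0,1/\varepsilon)$ to all the $q_{(o,v)}$, and treat all edges as ordinary.
The equation for the arc $\alpha=(o,v)$ becomes
$z(u_\alpha)+\varepsilon\langle q_\alpha,u_\alpha\rangle=0$, and the other
equations are unchanged. Since $q$ is regular, the new tension is regular for
small~$\varepsilon$, and its space of flexes tends to~$F(q)$. Both claims follow
by semicontinuity.
\end{proof}

We also give roots to the height arcs.

\begin{definition}
Let $\C_0$ and $\C_\infty$ be two copies of~$\C$, disjoint from~$\p^1$. The root
of $(o,v)$ is $x_{(o,v)}\in\C_0$, and the root of $(v,o)$ is
$y_{(o,v)}\in\C_\infty$. If there is a vertex at infinity, the two points
$0,\infty\in\p^1$ are called \emph{fixed}. A root that is not fixed is
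\emph{free}.
\end{definition}

The group of motions acts on the set of possible roots, compatibly with its
action on realizations, and it leaves the fixed points in place.

\begin{proposition}\label{prop:roots}
Let $H$ be triangle-spanned with $b(H)\geq1$. If there is a vertex at infinity,
suppose that it lies in a triangle. Then every realization of~$H$ for a generic
labeling has at least $3b(H)+3$ distinct free roots.
\end{proposition}
\begin{proof}
Let $p$ be the realization, let $\ell$ be the labeling, and put $F=F(p)$. By
Remark~\ref{rem:zerosum}, the trivial flexes form a space of dimension~$3$.

The pairs $(q,\lambda)$, where $q$ is a realization for a labeling~$\lambda$,
form a variety~$\widetilde W$ that is \'etale over~$W$. Its tangent space at
$(p,\ell)$ is~$W$, and the kernel of $d\lambda$ is~$F$. The root of an
arc~$\alpha$ is a morphism on~$\widetilde W$. Let $\varphi_\alpha$ be its
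differential at $(p,\ell)$.

For $a\in\p^1$, trivialize the tangent line at~$a$, and let $\ev_a$ be the
linear form on~$\C^3$ that evaluates a vector field at~$a$. Any three of these
forms are linearly independent. The forms $\ev_0$ and $\ev_\infty$ are multiples
of $x$ and~$y$. Differentiating the equation $p_\alpha(a_\alpha)=0$ for ordinary
arcs, we find that for all arcs
\begin{equation}\label{eq:phi}
 \varphi_\alpha(u)=\mu_\alpha\ev_{d_\alpha}(u_\alpha),
 \quad\text{where $\mu_\alpha\neq0$, and $\mu_\alpha=-1/\ell_\alpha$ if
 $\alpha$ is ordinary.}
\end{equation}

Let $k$ be the number of distinct free roots. Let $\Lambda_0$ be the space of
vectors $\sigma=(\sigma_\alpha)$, with one coordinate for each of the $2|E|$
arcs, whose sum over the arcs with any given free root is zero. It has
dimension $2|E|-k$. For $\sigma\in\Lambda_0$, the form
$\varphi_\sigma=\sum\sigma_\alpha\varphi_\alpha$ vanishes on the trivial flexes.
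If the map $\sigma\mapsto\varphi_\sigma|_F$ is injective, then
$2|E|-k\leq 2|E|-3b(H)-3$, which is the claim.

Suppose that it is not injective, and choose a nonzero~$\sigma$ in its kernel
with minimal support~$S$. Let $\Lambda\subseteq\Lambda_0$ consist of the vectors
supported in~$S$, and put $c=\dim\Lambda$. By minimality,
\begin{equation}\label{eq:corank}
 \text{the forms $\varphi_\tau|_F$, for $\tau\in\Lambda$, span a space of
 dimension } c-1 .
\end{equation}
We derive a contradiction in three steps.

\smallskip\noindent\emph{Step 1: $\varphi_\sigma$ vanishes on all of~$W$.}
Otherwise $\tau\mapsto\varphi_\tau$ is injective on~$\Lambda$. Let
$Y\subseteq\widetilde W$ be the subscheme on which arcs of~$S$ with a common free
root in~$p$ still have a common root, and arcs of~$S$ with a fixed root in~$p$
still have that root. It is defined over~$\Q$ by $c$ equations. Their
differentials at $(p,\ell)$ span the forms~$\varphi_\tau$, so they are
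independent, and $Y$ is smooth there. By~(GS), $d\lambda$ is surjective on the
tangent space of~$Y$. This means that the $c$ differentials stay independent on
$\ker d\lambda=F$, contrary to~\eqref{eq:corank}.

\smallskip\noindent\emph{Step 2: a lower bound for~$c$.}
By Step~1 and~\eqref{eq:phi}, the chain
$\sum_{\alpha\in S}\sigma_\alpha\mu_\alpha\ev_{d_\alpha}\otimes\,\alpha$
annihilates all tensions, so its boundary is zero. The two arcs of an edge have
different base points, so this chain is nonzero on every edge that has an arc
in~$S$. The graph formed by these edges therefore has no bridges, and the
restriction of the chain to each of its blocks has zero boundary. Let
$\widehat H$ be the disjoint union of these blocks. From now on we regard $S$ as
a set of arcs of~$\widehat H$.

For $a\in\p^1$, let $S_a$ be the set of arcs in~$S$ with base point~$a$. Their
edges form a forest, by Remark~\ref{rem:zerosum}. Put
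$\zeta_a=\sum_{\alpha\in S_a}\sigma_\alpha\mu_\alpha\,\alpha$, so that
$\sum_a\ev_a\otimes\,\partial\zeta_a=0$ on~$\widehat H$. Say that $a$
\emph{loads} a vertex~$v$ of~$\widehat H$ if $v$ has a nonzero coefficient
in~$\partial\zeta_a$. Every leaf of~$S_a$ is loaded by~$a$. Since any three
forms~$\ev_a$ are independent, a loaded vertex is loaded by at least four
points. A copy of~$o$ can lie only in $S_0$ and~$S_\infty$, so it is never
loaded. For a vertex~$v$ of the forest~$S_a$ define
\[
 \wt(v,a)=\begin{cases}
  1/4 & \text{if $a$ loads $v$},\\
  1/2 & \text{if $v$ is a copy of $o$},\\
  1 & \text{otherwise},
 \end{cases}
\]
and put $\wt(v,a)=0$ for all other vertices. Then $\sum_a\wt(v,a)\geq1$, unless
$v$ is a copy of~$o$ that lies in only one of $S_0$ and~$S_\infty$.

Write $c=\sum_a c_a$, where $c_a$ is the dimension of the subspace of~$\Lambda$
supported in~$S_a$. For nonempty~$S_a$ we claim that
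\begin{equation}\label{eq:weights}
 \sum_v\wt(v,a)\leq c_a,
\end{equation}
and that the inequality is strict if $a$ is fixed and $S_a$ has no height arcs.
Note that a tree of~$S_a$ with $m$ edges has at least two leaves, so its total
weight is at most $m-\frac12$.

Let $a$ be free. Then $c_a=|S_a|-1$, and the claim follows if $S_a$ has at least
two trees. If $S_a$ is a single tree with at least three vertices loaded by~$a$,
its weight is at most $|S_a|-\frac54$. In the remaining case $S_a$ is a path,
and $a$ loads only its ends. Then $\sigma_\alpha/\ell_\alpha$ is constant up to
sign along the path. The equation $\sum_{\alpha\in S_a}\sigma_\alpha=0$ gives
$\sum\pm\ell_\alpha=0$, which is impossible for generic labels.

Let $a$ be fixed. The root of a height arc of~$S_a$ is free, so it is shared by
at least two arcs of~$S_a$. Hence $c_a\geq|S_a|-h/2$, where $h$ is the number of
height arcs in~$S_a$. Consider a tree with $m$ edges that contains a copy of~$o$,
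of degree~$g$. We have $g\geq2$, and the tree has at least $g$ leaves. So its
weight is at most $\frac12+\frac g4+(m-g)\leq m-\frac g2$. Summing over all
trees proves the claim.

\smallskip\noindent\emph{Step 3: the contradiction.}
For each block~$B$ we define a vector space~$U_B$.
\begin{itemize}
 \item If $B$ contains no copy of~$o$, let $U_B$ be the span of $F|_B$ and the
 infinitesimal rotations.
 \item If its copy of~$o$ lies in both $S_0$ and~$S_\infty$, let $U_B=F|_B$.
 \item If its copy of~$o$ lies only in~$S_0$, let $U_B$ be the quotient of
 $F|_B$ by the translations in the $y$-direction. If it lies only
 in~$S_\infty$, use the $x$-direction.
\end{itemize}
In each case the forms~$\varphi_\alpha$, for the arcs $\alpha\in S$ in~$B$, are
well defined on~$U_B$ by~\eqref{eq:phi}. By Lemma~\ref{lem:flex}, the dimension
of~$U_B$ is at most the total weight of the vertices of~$B$. So
$U=\bigoplus_BU_B$ has dimension at most~$c$, by~\eqref{eq:weights}. The forms
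$\varphi_\tau|_F$, for $\tau\in\Lambda$, are pulled back from~$U$. Let $U'$ be
the common kernel of the~$\varphi_\tau$ in~$U$. Then \eqref{eq:corank} gives
\[
 \dim U'\leq\dim U-c+1\leq1 .
\]

Recall that every block has an ordinary edge that is not vertical. If some
block~$B$ contains a copy of~$o$, then the trivial flexes restrict injectively
to~$B$. Their image in~$U$ lies in~$U'$ and has dimension at least~$2$, a
contradiction. So $S$ has no height arcs. If no arc of~$S$ has a fixed root,
then every infinitesimal rotation, applied to all blocks at once, lies in~$U'$.
Again $\dim U'\geq2$. Otherwise \eqref{eq:weights} is strict for some~$a$, so
$\dim U<c$ and $U'=0$. But the rotation about the vertical axis gives a nonzero
element of~$U'$.
\end{proof}

\section{A formula for the number of realizations}\label{sec:formula}

In this section $G=(V,E)$ is an admissible graph with a triangle basis~$T$. If
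$G$ has a vertex~$o$ at infinity, let $L$ be the graph whose vertices are the
neighbours of~$o$ and whose edges are the pairs $uv$ with $ouv\in T$. We orient
its edges arbitrarily.

\begin{definition}\label{def:system}
The marks of the system $\sys(G,T)$ are the ordinary arcs of~$G$, together with
two marks $0$ and~$\infty$ if there is a vertex at infinity. Its conditions are
the following.
\begin{enumerate}
 \item[(a)] For each triangle in~$T$ with ordinary edges, the condition
 $(\alpha,\bar\alpha,\Theta_4,\iota)$, where $\alpha$ is one of its arcs and
 $\iota$ lists the four arcs of its other two edges.
 \item[(b)] For each triangle $ouv$ in~$T$, the condition
 $(0,\infty,\Theta_2,\iota)$, where $\iota$ lists the two arcs of~$uv$.
 \item[(c)] If there is a vertex at infinity, the conditions
 $(0,\infty,L,\iota)$ and $(\infty,0,L,\iota)$, where $\iota$ sends each edge
 of~$L$ to its chosen arc.
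\end{enumerate}
\end{definition}

\begin{lemma}
The system $\sys(G,T)$ is balanced.
\end{lemma}
\begin{proof}
Without a vertex at infinity this is~\eqref{eq:count}. Otherwise, any two edges
$ou$ and~$ov$ lie on a common cycle. Write this cycle in the basis~$T$. The
triangles at~$o$ then give a chain in~$L$ with boundary $v-u$, so $L$ is
connected. Let $L$ have $m$ vertices and $|L|$ edges. By~\eqref{eq:count}, the
rank of the system is
\[
 3(|T|-|L|)+|L|+2(|L|-m+1)=2(|E|-m)+2-3=|X|-3 . \qedhere
\]
\end{proof}

Write $\sys=\sys(G,T)$ and fix a generic labeling~$\ell$. We attach to it
coefficients~$\kappa(\ell)$.

A triangle with ordinary edges has exactly one realization up to
$\mathrm{SO}_3(\C)$, because its Gram matrix is nondegenerate. Its six roots are
distinct. We choose the coefficients in~(a) so that they prescribe these six
points. The condition then says that the three edge vectors with the given
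roots sum to zero.

For an edge of~$L$ with chosen arc $\alpha=(u,v)$, put
$h_\alpha=\ell_{ov}-\ell_{ou}$. We take~(b) to be the equation
$(h_\alpha+\ell_\alpha)a_\alpha=(h_\alpha-\ell_\alpha)a_{\bar\alpha}$.
By~\eqref{eq:root}, for roots in~$\C^*$ it says that $z_\alpha=h_\alpha$. We then
have $x_\alpha=(\ell_\alpha+h_\alpha)a_\alpha$ and
$y_\alpha=(\ell_\alpha-h_\alpha)/a_\alpha$. In the two conditions~(c) we take
the coefficients $\ell_\alpha+h_\alpha$ and $\ell_\alpha-h_\alpha$,
respectively. They then say that $(x_\alpha)$ and $(y_\alpha)$ are tensions
of~$L$.

Let $\Gamma$ be a stable curve in $Z(\sys,\kappa(\ell))$. We associate to each
of its components a subgraph of~$G$ and a family of edge vectors.

For $t\in T$, all edges in the condition (a) or~(b) of~$t$ have the same level,
since otherwise an induced system would have a loop. Let $D(t)$ be the
component of that level, and put $T_D=\{t\in T: D(t)=D\}$. Call $D$ \emph{axial}
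if there is a vertex at infinity and the marks $0$ and~$\infty$ have different
positions on~$D$. Identify each component with~$\p^1$, in such a way that on an
axial component these positions are $0$ and~$\infty$.

Let $G_D$ be the subgraph of~$G$ formed by the ordinary edges whose two arcs
have different positions on~$D$, together with all height edges if $D$ is axial.
It contains the triangles in~$T_D$. For an ordinary arc~$\alpha$ of~$G_D$, let
$p^D_\alpha$ be the edge vector whose roots are the positions of $\alpha$
and~$\bar\alpha$.

Let $L_D$ be the set of edges $uv$ with $ouv\in T_D$. It is empty unless $D$ is
axial. On an axial component, the conditions~(c) induce two minors $L'_D$
and~$L''_D$ of~$L$, both with edge set~$L_D$. The $x$-coordinates of~$p^D$ form a
tension of~$L'_D$, and the $y$-coordinates form a tension of~$L''_D$. Choose
potentials for them that vanish at one vertex of each connected component. Let
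$x_v$ and~$y_v$ be their values at the images of a vertex~$v$ of~$L$, and put
$p^D_{(o,v)}=(x_v,y_v,\ell_{ov})$. Then
\begin{equation}\label{eq:values}
 \bigl|\{x_v\}_v\bigr|\leq 1+|L_D|-b(L'_D),\qquad
 \bigl|\{y_v\}_v\bigr|\leq 1+|L_D|-b(L''_D).
\end{equation}
By construction, $p^D$ is a family of edge vectors on~$G_D$ whose sum around
each triangle in~$T_D$ is zero.

\begin{lemma}\label{lem:pieces}
For every component~$D$, the set $T_D$ is a triangle basis of~$G_D$. In
particular, $p^D$ is a realization of~$G_D$.
\end{lemma}
\begin{proof}
Let $\zeta$ be in the cycle space of~$G_D$, and write
$\zeta=\sum_{t\in T}c_t\,\partial t$ with $c_t\in\Q$. Suppose that $c_t\neq0$
for some $t\notin T_D$. Among the components $D(t)$ with $c_t\neq0$, let $D'$ be
one farthest from~$D$, and let $\nu$ be the node of~$D'$ that leads to~$D$. The
node~$\nu$ separates $D'$ from~$D$ and from all the other components $D(t)$ with
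$c_t\neq0$. Consider
\[
 \zeta'=\sum_{t\in T_{D'}}c_t\,\partial t
 =\zeta-\sum_{t\notin T_{D'}}c_t\,\partial t .
\]
This chain is nonzero, because $T$ is a basis. Each of its edges lies
in~$G_{D'}$, and also in $G_{D''}$ for some component~$D''$ on the other side
of~$\nu$. If the edge is ordinary, the chain of components between its two arcs
contains $D'$ and~$D''$. So one of the arcs has position~$\nu$ on~$D'$. If it is
a height edge, then $D'$ and $D''$ are axial, so $\nu$ is $0$ or~$\infty$
on~$D'$. Thus all edges of~$\zeta'$ meet~$\nu$ in the family~$p^{D'}$. But the
sum of~$p^{D'}$ over~$\zeta'$ is zero, which contradicts
Lemma~\ref{lem:zerosum}.
\end{proof}

\begin{proposition}\label{prop:boundary}
For a generic labeling~$\ell$, the scheme $Z(\sys,\kappa(\ell))$ is contained
in~$M_X$.
\end{proposition}
\begin{proof}
Let $\Gamma$ be one of its points. We show that
\begin{equation}\label{eq:piece}
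 b(\sys_D)\leq|X_D|-3\qquad\text{for every component } D.
\end{equation}
Summing over~$D$ and using \eqref{eq:nodes} and~\eqref{eq:ranks}, we then see
that $\Gamma$ has no nodes.

Suppose that $L_D$ is empty, so that $b(\sys_D)=3|T_D|$. If $T_D$ is empty too,
\eqref{eq:piece} holds by stability. Otherwise, by Lemma~\ref{lem:pieces}, we can
apply Proposition~\ref{prop:roots} to the graph formed by the ordinary edges
of~$G_D$. All its roots lie in~$X_D$, so $|X_D|\geq3|T_D|+3$.

Suppose that $L_D$ is not empty. Then
\[
 b(\sys_D)=3|T_D|-2|L_D|+b(L'_D)+b(L''_D).
\]
We apply Proposition~\ref{prop:roots} to~$G_D$. The ordinary arcs have at most
$|X_D|-2$ distinct free roots, and the roots of the height arcs are bounded
by~\eqref{eq:values}. Hence
\[
 3|T_D|+3\leq|X_D|+2|L_D|-b(L'_D)-b(L''_D),
\]
which is~\eqref{eq:piece}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
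Let $G$ be a $2$-connected triangle-spanned graph with $n$ vertices and $3n-6$
edges, with or without a vertex at infinity. Let $T$ be any triangle basis
of~$G$. Then the number of complex realizations of~$G$ in space, for a generic
labeling and up to motions, is
\[
 N(G)=\deg\sys(G,T).
\]
In particular, it is computed by the recursion~\eqref{eq:recursion}.
\end{theorem}
\begin{proof}
Put $Z=Z(\sys,\kappa(\ell))$. By Proposition~\ref{prop:boundary}, a point of~$Z$
is a curve with a single component~$D$. So $p^D$ is a realization of~$G$ with the
given roots. Conversely, by Proposition~\ref{prop:roots} and~\eqref{eq:count},
the $2|E|$ roots of any realization of~$G$ are free and distinct. Hence they
define a point of~$M_X$, and this point lies in~$Z$. If two realizations give
the same point, then after a rotation in the group of motions they agree on all
ordinary arcs. If there is a vertex at infinity, they then differ by a
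horizontal translation, because $G-o$ is connected. So the points of~$Z$
correspond bijectively to the realizations up to motions.

A tangent vector to~$Z$ is a solution of the conditions over the dual numbers.
The construction of~$p^D$ turns it into a flex of the corresponding realization,
which moves the roots by the given tangent vector. The space of flexes has
dimension $2|E|-3|T|=3$, so all flexes are trivial, and the tangent vector is
zero. Therefore $Z$ is finite and reduced, and Lemma~\ref{lem:special} applies.
\end{proof}

\begin{remark}
Let $G$ be the cone over a Laman graph~$L$, as in Example~\ref{ex:cone}. If the
apex is at infinity, Remark~\ref{rem:delete} removes the conditions~(b). What
is left is the system of the bigraph $(L,L)$, so by Remark~\ref{rem:bigraph} we
obtain the formula of~\cite{CGG}. If the apex is not at infinity, choose the
arcs~$\alpha$ in~(a) at the apex. Then Remark~\ref{rem:delete} removes the arcs
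of~$L$ and leaves one cross-ratio for each edge of~$L$, as in~\cite{GGS}.
\end{remark}

\section{An example and two consequences}\label{sec:consequences}

From now on there is no vertex at infinity. A triangle basis is found by linear
algebra, so Theorem~\ref{thm:main} is a deterministic algorithm. Like the
algorithm in the plane, it runs through exponentially many partitions. Small
cases can be done by hand.

\begin{example}
Join each of three vertices $u_1,u_2,u_3$ to all vertices of a path
$v_1v_2v_3v_4$. The resulting graph is admissible, with its nine triangles as a
basis. It is not planar, it is not a cone, and it has no vertex of degree~$3$.
In each triangle choose $\alpha$ on the path. By Remark~\ref{rem:delete} we may
delete the arcs of $u_iv_1$ and~$u_iv_4$, so that the triangles $u_iv_1v_2$ and
$u_iv_3v_4$ prescribe one cross-ratio each. Put the roots of $v_2v_3$ at $0$
and~$\infty$. The roots of $u_iv_2$ and~$u_iv_3$ are then fixed multiples of a
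single number~$t_i$.

Apply~\eqref{eq:recursion} to the three triangles $u_iv_1v_2$ in turn. Each time,
one checks that only the two partitions with a part of size two can contribute.
They identify one of the two roots of $v_1v_2$ with a root of~$u_iv_2$. Two of
the eight resulting systems use the same root of $v_1v_2$ three times. They have
degree zero, since the other root occurs in no equation. In each of the other
six systems, one ratio $t_i/t_j$ is prescribed. Two of the remaining
cross-ratios then determine the roots of $v_3v_4$ in two ways, and the third
determines the last~$t_k$ in two ways. Hence $N(G)=6\cdot4=24$.
\end{example}

The formula also shows when the number of realizations is positive. The
argument does not use~\cite{Graver}.

\begin{corollary}\label{cor:maxwell}
An admissible graph is minimally rigid in space if and only if any $n'\geq3$ of
its vertices span at most $3n'-6$ edges.
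\end{corollary}
\begin{proof}
Necessity is Maxwell's count. Conversely, a graph with $3n-6$ edges is minimally
rigid as soon as it has a realization for generic lengths. So we must show that
$\deg\sys(G,T)>0$.

Let $T'\subseteq T$ be nonempty, and suppose that its triangles form a graph
$(V',E')$ with $m$ components. We have $|T'|\leq|E'|-|V'|+m$ and
$|E'|\leq3|V'|-6m$, and so
\begin{equation}\label{eq:hall}
 3|T'|+3\leq2|E'| .
\end{equation}
The condition of a triangle prescribes the cross-ratios of three quadruples that
have three marks in common. We use the following criterion,
see~\cite[Theorem~3.3]{JK} and~\cite[Theorem~A]{BELL}: the cross-ratios of
$|X|-3$ quadruples are algebraically independent on~$M_X$ if and only if any
$k\geq1$ of the quadruples cover at least $k+3$ marks. Adding a quadruple from a
triangle that is already in use covers at most one new mark. So it suffices to
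check the families that consist of all quadruples of some set~$T'$. For these
the criterion is~\eqref{eq:hall}.
\end{proof}

A rigid graph has at least as many realizations on the sphere as in the
Euclidean space of the same dimension~\cite{DG}. In dimension two the
inequality can be strict. For our graphs it is an equality.

\begin{corollary}
Let $G$ be a minimally rigid triangle-spanned graph with at least three
vertices. Its number of realizations on the complex three-dimensional sphere,
for generic distances and up to $\mathrm{SO}_4(\C)$, equals~$N(G)$.
\end{corollary}
\begin{proof}
By~\eqref{eq:hall}, every nonempty $T'\subseteq T$ has an edge that lies in only
one of its triangles. So the complex $(V,E,T)$ collapses to a tree, and is
simply connected.

Identify the sphere with the group of complex unit quaternions, on which
$\mathrm{SO}_4(\C)$ acts by left and right multiplication. Fix a generic
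labeling~$\ell$. Prescribe the scalar products $\cos(\varepsilon\lambda_e)$,
where $\varepsilon\neq0$ is small and $\lambda$ is close to~$\ell$. For a
realization $(g_v)$ and an arc $\alpha=(u,v)$ we can write
\[
 g_u^{-1}g_v=\cos(\varepsilon\lambda_\alpha)
 +\frac{\sin(\varepsilon\lambda_\alpha)}{\lambda_\alpha}\,p_\alpha,
 \qquad p_\alpha\in\C^3,\quad
 \langle p_\alpha,p_\alpha\rangle=\lambda_\alpha^2 .
\]
By simple connectivity, the realizations up to $\mathrm{SO}_4(\C)$ correspond to
the families of edge vectors, up to $\mathrm{SO}_3(\C)$, for which these
quaternions have product~$1$ around each triangle in~$T$. For a single triangle
the solution is unique up to $\mathrm{SO}_3(\C)$, and it tends to the Euclidean
triangle as $(\varepsilon,\lambda)\to(0,\ell)$. So we are counting the maps
$X\to\p^1$, up to $\mathrm{PGL}_2(\C)$, that send the arcs of each triangle to six
distinct points prescribed by coefficients~$\kappa$ close to~$\kappa(\ell)$.

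By Lemma~\ref{lem:special} and the proof of Theorem~\ref{thm:main}, the scheme
$Z(\sys,\kappa)$ consists of $N(G)$ points of~$M_X$. A map that is not injective
would give a boundary point of this scheme, by placing each set of coinciding
marks on a new component. Hence there are exactly $N(G)$ realizations. This
holds on a Euclidean open set of distances, and so it holds generically.
\end{proof}

\end{document}
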